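\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Slow Divergence and the Widths of Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheung and Eskin proved that a quadratic differential has a uniquely
ergodic vertical foliation if its Teichm\"uller geodesic diverges at a
small enough logarithmic rate. We give a short, elementary proof, which
also yields the constant obtained later by Trevi\~no using Hodge theory.
It works with a single triangulation of the initial surface, and its main
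step is an identity between finite sums of squares.
\end{abstract}
\maketitle

\section{Introduction}
Fix a closed Riemann surface $X$ and a nonzero holomorphic quadratic
differential $q$ on it. Let $\Sigma$ be the set of zeroes of $q$, or one
marked point if $X$ is a torus. A \emph{saddle connection} is a straight
segment of the flat metric that meets $\Sigma$ exactly at its two ends,
which may coincide. A \emph{transverse measure} for the vertical
foliation $\cF_v$ assigns a finite Borel measure to each bounded
nonvertical segment in $X\setminus\Sigma$, compatibly with restriction
and with sliding along leaves. One example is the width
$\lambda=|\Re q^{1/2}|$. The foliation is \emph{uniquely ergodic} if
every transverse measure is a multiple of $\lambda$.

\textbf{Teichm\"uller geodesics.}
The surface $X_t$ is obtained from $X$ by multiplying horizontal lengths
by $e^{t/2}$ and vertical lengths by $e^{-t/2}$. Write $\ell(X_t)$ for
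the least length of a saddle connection on $X_t$, and put
$d(t)=-2\log\ell(X_t)$.

\begin{theorem}\label{thm:main}
If $d(t)<\log t+C$ for some constant $C$ and all large $t$, then $\cF_v$
is uniquely ergodic. More generally, $\cF_v$ is uniquely ergodic whenever
\begin{equation}\label{eq:integral}
  \int_0^\infty\ell(X_t)^2\,dt=\infty.
\end{equation}
\end{theorem}

The first assertion is the main theorem of Cheung and Eskin \cite{CE2},
announced in \cite{CE1}, with their hypothesis $d(t)<\eps\log t+C$
allowed to have $\eps=1$ in every stratum. Their proof develops Masur's
argument for recurrent geodesics \cite{Ma}. It builds networks of squares
from Delaunay triangulations of the $X_t$ and places generic points in
them by the Paley--Zygmund lemma. Trevi\~no \cite{Tr} reached $\eps=1$,
and in fact \eqref{eq:integral}, for translation surfaces, by following
the meromorphic part of an invariant function along the geodesic in the
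manner of Forni \cite{Fo}. Smith \cite{Sm} supplied a missing estimate in
that proof and extended it to quadratic differentials. These two authors
allow the systole in place of $\ell$, a refinement we do not pursue.
Thus Theorem~\ref{thm:main} is known, and our contribution is its proof.

We group vertical segments into strips according to the edges of a fixed
triangulation that they cross. Let $m_n$ be the least width of a strip
crossing $n$ edges. In \S\ref{S:Strips} we show that $\sum m_n=\infty$
implies unique ergodicity, and in \S\ref{S:Rates} that
\eqref{eq:integral} implies $\sum m_n=\infty$.
Theorem~\ref{thm:main} is deduced in \S\ref{S:Slow}. The argument uses no
ergodic theorem, no complex analysis and no geometry of degenerating
surfaces.

Several ingredients are borrowed. The numbers $m_n$ come from
Boshernitzan's criterion $\limsup nm_n>0$ for interval exchanges
\cite{Bo2,Ve}, whose connection with short saddle connections is well
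known. The graph in \S\ref{S:Strips} is the Rauzy graph, and the use of
its few branch points to study invariant measures goes back to
\cite{Bo1}; see also \cite{FM}. The plan of controlling an oscillation by
the growth of a bounded $L^2$ quantity is Trevi\~no's. Our passage from a
measure $\nu$ to $\lambda+\nu$ plays the part of the step from ergodicity
to unique ergodicity that he credits to Chaika. What we have not seen
elsewhere is the use of \eqref{eq:energy} below, the usual orthogonality
of martingale increments, at both ends of a strip at once. This is what
replaces the networks and the Hodge theory.

\section{Strips}\label{S:Strips}
\emph{Convention.} In this section and the next, $q$ is the square of a
holomorphic $1$-form, so that ``up'' is well defined; $\Sigma$ is any
nonempty finite set containing the zeroes; and no saddle connection is
vertical.

We quote two classical facts about such a surface.
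\begin{enumerate}
\item[(T)] It has a triangulation by Euclidean triangles whose vertex set
  is $\Sigma$ and whose edges are saddle connections \cite[\S4]{MS}.
\item[(M)] Every vertical ray, upward or downward, either runs into
  $\Sigma$ or is dense in $X$ (\cite{Ke}, \cite[\S1]{MT}).
\end{enumerate}
Fix a triangulation as in (T), with $N$ edges, all of length at most $L$.
Edges are taken without their endpoints. Every leaf contains a dense ray,
and so meets each edge in infinitely many points. Consequently a
transverse measure has no atoms and is determined by its restriction to
the edges.

\begin{definition}\label{def:strip}
An upward segment in $X\setminus\Sigma$ with both ends on edges
\emph{spells} the word $w=e_1\cdots e_n$ that lists, in order, the edges
it meets, ends included. (A single point of $e$ spells $e$.) Let $W_n$ be
the set of words of length $n$ that arise. The segments spelling $w$ form
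the \emph{strip} of $w$, and $I(w)\subset e_1$ is the set of their lower
ends. For a transverse measure $\nu$ write $\nu(w)=\nu(I(w))$, and put
$$m_n=\min_{w\in W_n}\lambda(w).$$
For $u\in W_{n+1}$, let $u^-$ and $u^+$ be the words formed by its first
and its last $n$ letters, respectively.
\end{definition}

\begin{lemma}\label{lem:strip}
For $w\in W_n$ the set $I(w)$ is an open interval, and some saddle
connection has horizontal component $\lambda(w)>0$ and vertical component
at most $nL$.
\end{lemma}
\begin{proof}
Let $w=e_1\cdots e_n$. Lay out in the plane the triangles that lie above
$e_1,\dots,e_{n-1}$, attaching each to the previous one along the
corresponding edge. Triangles are convex, so a vertical line yields a
segment spelling $w$ exactly when it meets the copies of all the $e_i$.
Thus $I(w)$ is identified with the intersection $(a,b)$ of the
projections of these copies to the horizontal axis, and $b-a=\lambda(w)$.

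The strip unfolds to the trapezoid $Q$ that lies over $(a,b)$ between
$e_1$ and $e_n$ (a segment, if $n=1$), and $Q$ maps into
$X\setminus\Sigma$. Some $e_i$ has an endpoint $p$ over $a$, and some
$e_j$ has an endpoint $p'$ over $b$. Both are in the closure of $Q$, so
the open segment $pp'$ lies in $Q$ and gives a saddle connection.
Its length is at most $nL$, because consecutive edges in the layout share
an endpoint.
\end{proof}

\begin{lemma}\label{lem:split}
Fix $n\ge1$ and one of the signs $\pm$. For every transverse measure
$\nu$ and every $w\in W_n$,
\begin{equation}\label{eq:split}
  \nu(w)=\sum_{u\in W_{n+1}:\ u^\pm=w}\nu(u).
\end{equation}
The sum has one or two terms, and it has two for at most $N$ words $w$.
\end{lemma}
\begin{proof}
Take the minus sign, and prolong the segments spelling
$w=e_1\cdots e_n$ across the triangle above $e_n$. At most one of them
hits the vertex opposite $e_n$, and the rest leave through the other two
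sides. Since $\nu$ has no atoms, this gives \eqref{eq:split} with one or
two terms. If there are two, then some segment does hit that vertex,
because $I(w)$ is connected. We can then recover $w$ by moving down from
the vertex, so $w$ is determined by its last letter.

For the plus sign, turn the surface upside down and note that $\nu(w)$ is
also the measure of the set of upper ends of the strip.
\end{proof}

\begin{proposition}\label{prop:series}
If $\sum m_n=\infty$, then $\cF_v$ is uniquely ergodic.
\end{proposition}
\begin{proof}
Let $\nu$ be a transverse measure. Put $\mu=\lambda+\nu$ and
$\rho(w)=\nu(w)/\mu(w)\in[0,1)$, and define
$$E_n=\sum_{w\in W_n}\mu(w)\rho(w)^2,\qquad
  D_n=\max_{W_n}\rho-\min_{W_n}\rho.$$
By \eqref{eq:split}, the total $M=\sum_{w\in W_n}\mu(w)$ does not depend
on $n$, and $0\le E_n\le M$. Also by \eqref{eq:split}, for either sign,
$\rho(w)$ is the mean of the values $\rho(u)$ with $u^\pm=w$, taken with
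weights $\mu(u)/\mu(w)$. Hence $D_n\le D_{n+1}$, and expanding the square
shows that, \emph{for either sign},
\begin{equation}\label{eq:energy}
  \sum_{u\in W_{n+1}}\mu(u)\bigl(\rho(u)-\rho(u^\pm)\bigr)^2
  =E_{n+1}-E_n.
\end{equation}
Since $\mu(u)\ge m_{n+1}$, each difference $|\rho(u)-\rho(u^\pm)|$ is at
most $\bigl((E_{n+1}-E_n)/m_{n+1}\bigr)^{1/2}$. It vanishes when $u$ is
the only term in the sum \eqref{eq:split} for $u^\pm$, so for each sign
at most $2N$ of these differences are nonzero. Therefore
\begin{equation}\label{eq:variation}
  \sum_{u\in W_{n+1}}|\rho(u^+)-\rho(u^-)|
  \le4N\left(\frac{E_{n+1}-E_n}{m_{n+1}}\right)^{1/2}.
\end{equation}

Consider the graph with vertex set $W_n$ in which each $u\in W_{n+1}$
joins $u^-$ to $u^+$. It is connected: a dense upward ray meets every
$I(w)$, so the successive words of length $n$ along the ray form a walk
through all the vertices. Following a simple path from a minimum of
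$\rho$ to a maximum, we see that $D_n$ is at most the left side of
\eqref{eq:variation}. Thus
$$m_{n+1}D_n^2\le16N^2(E_{n+1}-E_n).$$
Summing over $n\ge k$ and using $D_n\ge D_k$ gives
$$D_k^2\sum_{n>k}m_n\le16N^2M.$$
So $D_k=0$ for every $k$. That is, $\nu(w)=c\lambda(w)$ for all
$w\in W_k$, and summing over $W_k$ shows that $c$ does not depend on $k$.

Finally, the points whose upward ray runs into $\Sigma$ are dense in each
edge, by (M) applied to a downward ray from $\Sigma$. Let $J$ be a
subinterval of an edge bounded by two such points. For large $k$ neither
point lies in any $I(w)$ with $w\in W_k$. These intervals are disjoint
and cover all but finitely many points of the edges, so $J$ is a union of
some of them, up to a finite set. Hence $\nu(J)=c\lambda(J)$, and it
follows that $\nu=c\lambda$.
\end{proof}

\section{Rates of Divergence}\label{S:Rates}
A narrow strip contains a saddle connection that becomes short along the
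geodesic. This lets us compare the series $\sum m_n$ with the integral
\eqref{eq:integral}.

\begin{lemma}\label{lem:rates}
With $t_n=\log(nL/m_n)$ we have
$$\int_{t_1}^\infty\ell(X_t)^2\,dt\le8L\sum_{n\ge1}m_n.$$
\end{lemma}
\begin{proof}
By \eqref{eq:split} the sequence $m_n$ is nonincreasing, so $t_n$
increases to infinity. Let $t_n\le t<t_{n+1}$. Lemma~\ref{lem:strip},
applied to a narrowest strip with $n+1$ letters, gives
$$\ell(X_t)^2\le e^tm_{n+1}^2+e^{-t}(n+1)^2L^2\le2L^2(n+1)^2e^{-t}.$$
Since $(n+1)^2\le4(1+\dots+n)$, we conclude that for all $t\ge t_1$
$$\ell(X_t)^2\le8L^2\sum_{k:\ t_k\le t}ke^{-t}.$$
Now integrate term by term, using
$\int_{t_k}^\infty ke^{-t}\,dt=m_k/L$.
\end{proof}

\section{Slow divergence}\label{S:Slow}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d(t)<\log t+C$ for large $t$, then $\ell(X_t)^2>e^{-C}/t$ for large
$t$. So it is enough to treat \eqref{eq:integral}.

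If $q$ is not the square of a $1$-form, pass to the connected double
cover on which it becomes one, and replace $\Sigma$ by its preimage. The
cover is branched only over $\Sigma$. Saddle connections therefore lift
and project with the same horizontal and vertical components, and
$\ell(X_t)$ is unchanged. Transverse measures lift injectively, so unique
ergodicity of the cover implies that of $\cF_v$. We may thus assume that
$q$ is a square.

No saddle connection is vertical, since otherwise
$\ell(X_t)^2=O(e^{-t})$, contrary to \eqref{eq:integral}. The convention
of \S\ref{S:Strips} is now in force. Lemma~\ref{lem:rates} gives
$\sum m_n=\infty$, and Proposition~\ref{prop:series} shows that $\cF_v$
is uniquely ergodic.
\end{proof}

\begin{remark}
The proof applies unchanged if $q$ has simple poles, provided they are
included in $\Sigma$. They lift to marked points of the double cover.
\end{remark}

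\begin{remark}
Because $m_n$ is nonincreasing, Boshernitzan's condition
$\limsup nm_n>0$ implies $\sum m_n=\infty$. Proposition~\ref{prop:series}
is therefore an extension of his criterion for these codings, and it
also covers decay such as $m_n\asymp1/(n\log n)$.
\end{remark}

\end{document}
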